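\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ei}{\operatorname{Ei}}
\newcommand{\li}{\operatorname{li}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}
\begin{document}
\title{\bf Spectral statistics of integrable systems\\
with any number of diffractive centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Poisson spectrum perturbed by one point-like scatterer is the standard
solvable example of intermediate spectral statistics. The same model is
treated here, with proofs, for an arbitrary number $M$ of scatterers and
arbitrary couplings. Three quantities are found: (i) the exact 2-point
correlation function, (ii) the exponents of level repulsion, and (iii) the
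decay rate of large spacings. For the Dirichlet rectangle, $n$ levels fall
into an interval of length $\epsilon$ with probability
$\epsilon^{n+\min(M,n(n-1)/2)+o(1)}$. For periodic boundary conditions the
repulsion, linear for one scatterer, is quadratic for $M\ge4$. The tail of
the spacing distribution is exponential for every $M$. For identical
scatterers its rate never exceeds $1.4513\ldots$, and in the periodic case
it does not depend on $M$.
\end{abstract}

\section{Introduction}

A point-like scatterer is invisible to almost all classical trajectories,
but it can alter a quantum spectrum on the scale of the mean level spacing
\cite{seba}. For integrable systems this effect is usually studied in a
statistical model whose unperturbed levels form a Poisson sequence, in
agreement with the Berry-Tabor conjecture \cite{bt}.

For one scatterer the model is well understood. Its 2-point correlation
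function, $r_2(\epsilon)$, was calculated in Refs.~\cite{bog,bgs}. At small
distances
\begin{equation}
r_2(\epsilon)\sim\frac{\pi\sqrt3}{2}\epsilon ,\qquad
r_2(\epsilon)\sim\frac{\epsilon}{8\pi^3}\ln^4\epsilon
\label{old}
\end{equation}
for rectangles with periodic and Dirichlet boundary conditions
respectively. In Ref.~\cite{bgirs} the spacing distributions and their
exponential tails were obtained. The form factor was expanded
semiclassically in \cite{bg,rf}, and the limiting point process was
constructed rigorously in \cite{asw}. Rigorous results for one scatterer on
actual tori can be found in \cite{ru,lutsko}.

These solutions use the fact that the quantization condition is a scalar
equation with one root between neighboring poles. For $M$ scatterers it is
an $M\times M$ determinant, and this structure is lost. The case $M\ge2$ has
been investigated numerically \cite{ws,smmc} and by approximate methods
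\cite{lmw,yur}, and a drift towards random matrix statistics with growing
$M$ was observed. We know of no exact result for its correlation function,
its repulsion exponents or the tail of its spacing distribution.

This paper obtains such results for every $M$. Section 2 defines the model.
In Section 3 the exact 2-point function, Eq.~(\ref{r2}), is derived. Section
4 is concerned with small distances and shows that random matrix repulsion
holds up to a cluster size fixed by $M$, Eq.~(\ref{rep}). In Section 5 the
decay rate of large spacings is reduced to a finite-dimensional extremal
problem, Eq.~(\ref{kappa}). Section 6 treats this problem for identical
scatterers.

\section{Integrable models with several diffractive centers}

Let the centers lie at $\vec x_1,\ldots,\vec x_M$. Denote by $e_j$ the
unperturbed levels and by $v_j$ the column formed by the values
$\psi_j(\vec x_a)$ of the unperturbed eigenfunction. The new levels, $E_m$,
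are the roots, counted with multiplicity, of
\begin{equation}
\det X(E)=0,\qquad
X(z)=A+\lim_{W\to\infty}\sum_{|e_j|\le W}\frac{v_jv_j^*}{e_j-z}.
\label{X}
\end{equation}
The matrix $A$ of inverse renormalized couplings is an arbitrary fixed
Hermitian matrix, real if the $v_j$ are real. For $M=1$ it is the constant
$1/\lambda_r$ of Ref.~\cite{bog}. We assume that

(i) the $e_j$ form a Poisson process of unit density, and

(ii) the $v_j$ are independent of the $e_j$ and of each other, and have a
common bounded distribution with $\av{vv^*}=1$. Every real polynomial in $v$
vanishes with probability either 0 or 1.

The main examples are the standard models of a rectangle with centers in
generic positions,
\begin{equation}
v_a=2\sin\phi_a\sin\phi_a'\quad(\mbox{Dirichlet},\ \beta=1),\qquad
v_a=e^{i\phi_a}\quad(\mbox{periodic},\ \beta=2),
\label{examples}
\end{equation}
where all angles are independent and uniform on $[0,2\pi]$. They satisfy
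(ii) because $v$ is analytic in the angles. For $M=1$ they are the models of
Refs.~\cite{bog,bgs,bgirs}. Below, $C$ and $c$ are positive constants which
do not depend on the realization or on the length of the energy interval.
Four facts will be used throughout.

\step{Regularity}
Let $L$ be the least integer $\ge16$ such that for all $R\ge L$ and both
signs
\begin{equation}
\Big\|\sum_{0<\pm e_j\le R}v_jv_j^*-R\Big\|\le R^{3/4},\qquad
\#\{j:|e_j|\le R\}\le4R.
\label{L}
\end{equation}
By Bernstein's inequality $L$ has moments of all orders. So does $L_n$, the
supremum of $L$ over all ways of adding at most $n$ terms to (\ref{X}).
Summation by parts shows that the limit in (\ref{X}) exists, and that for
$|z|\le1$ the terms with $|e_j|>L$ contribute $O(1)$. A shift of the cut-off
does not change the limit, so $X$ is stationary in $E$. Also
$\sum_{|e_j|\le R}v_jv_j^*\ge R$ for $R\ge L$.

\step{Addition of levels}
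The Mecke formula \cite{lp} states that the mean of a sum over ordered
$n$-tuples of distinct indices is obtained by adding to (\ref{X}) $n$ new
terms with independent vectors and integrating over their energies. Put
\[
B(z)=-X(z)^{-1}.
\]
Both $X$ and $B$ have positive imaginary part for $\Im z>0$ and increase on
the real axis between their poles. One added term multiplies $\det X$ by
$1-v^*B(z)v/(e-z)$, and $v^*Bv$ has only countably many zeros and poles.
Hence, almost surely, every $e_j$ is a simple pole of $\det X$. Likewise,
$e_j$ is not a zero of the determinant left after deleting finitely many
terms including the $j$-th.

\step{Counting of levels}
Let $N$ and $N_0$ count new and unperturbed levels, and let $n_\pm$ be the
numbers of positive and negative eigenvalues of a matrix. Since $X'>0$, at a
level of multiplicity $k$ exactly $k$ eigenvalues of $X$ cross zero upwards.
At $e_j$ one eigenvalue jumps from $+\infty$ to $-\infty$, and the others
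have non-zero limits because $\det X$ has a pole. Therefore, if $s$ and $s'$
are not levels of either kind,
\begin{equation}
N(s,s')=N_0(s,s')+n_-(X(s))-n_-(X(s')).
\label{count}
\end{equation}
In particular $|N-N_0|\le M$, and the new levels have unit density.

\step{Green function}
At each level choose a basis $u_m$ of the kernel of $X$, orthonormal with
respect to $X'$, and put $\Psi_m(j)=v_j^*u_m/(e_j-E_m)$. The sequences
$\Psi_m$ are orthonormal, since for $E_m\ne E_l$ their scalar product is
$u_m^*[X(E_m)-X(E_l)]u_l/(E_m-E_l)=0$.

Select a finite set $S$ of indices. Let $V$ be the matrix with columns
$v_j$, $j\in S$, and let $X_0$, $B_0$ be built without these terms. Then
\begin{equation}
G(z)\equiv[\diag(e_j)-T(z)]^{-1}=\sum_m\frac{\Psi_m\Psi_m^*}{E_m-z},
\qquad T(z)=z+V^*B_0(z)V,
\label{G}
\end{equation}
where $\Psi_m$ is restricted to $S$. Indeed, with $D=\diag(e_j-z)$,
\[
G=D^{-1}+D^{-1}V^*BVD^{-1},\qquad
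\det G^{-1}=\frac{\det D\,\det X}{\det X_0}.
\]
The second identity shows that $G$ is regular at $e_j$, $j\in S$. The first
gives its residues, because the singular part of $B$ at a level is
$\sum u_mu_m^*/(E_m-z)$. As $\Im T\ge\Im z$, we have $\Im G>0$ and
$\|G\|\le1/\Im z$ in the upper half-plane. So $G$ is a Stieltjes transform,
which proves (\ref{G}). On the real axis $T'\ge1$.

\section{The 2-point correlation function}

The function $r_2$ is defined by
$\langle\sum_{m\ne l}g(E_m,E_l)\rangle
=\iint g(E,\tilde E)\,r_2(\tilde E-E)\,dE\,d\tilde E$.
Take two vectors $v,v'$ independent of $X$ and of each other, and put
$V=(v,v')$ and $T(z)=z+V^*B(z)V$. For Hermitian $2\times2$ matrices
$T,\tilde T$ define
\[
d_a=\tilde T_{aa}-T_{aa},\quad p=|T_{12}|^2,\quad
\tilde p=|\tilde T_{12}|^2,\quad
\Delta=(d_1d_2+p-\tilde p)^2-4d_1d_2p .
\]
We shall prove that, for every $M$ and $A$, the levels are almost surely
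simple, the density $r_2$ exists, and for almost all $\epsilon$
\begin{equation}
\boxed{\;r_2(\epsilon)=
\av{\frac{|\det(\tilde T-T)|}{\sqrt\Delta}\,{\bf 1}_{\Delta>0}},\qquad
T=T(0),\quad\tilde T=T(\epsilon).\;}
\label{r2}
\end{equation}
This is a finite-dimensional average over $v$, $v'$, $X(0)$ and
$X(\epsilon)$. The law of the last two matrices is given by Campbell's
formula \cite{lp}: for Hermitian $P,Q$,
\[
\av{e^{i\Tr[PX(0)+QX(\epsilon)]}}=\exp\Big(i\Tr(P+Q)A+
\int\av{e^{iv^*Pv/x+iv^*Qv/(x-\epsilon)}-1}dx\Big).
\]
Integrals of this type are always taken with a symmetric cut-off at
infinity.

The idea of integrating over two diagonal elements comes from Minami's
estimate for the Anderson model \cite{minami}. Changes of variables from
diagonal elements to eigenvalues were used to obtain bounds in
\cite{aw,klopp}. Here they lead to an equality.

\step{Smoothed correlation function}
By orthonormality, for $m\ne l$,
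\begin{equation}
\sum_{j\ne k}w=2,\qquad
w=|\Psi_m(j)\Psi_l(k)-\Psi_m(k)\Psi_l(j)|^2.
\label{w}
\end{equation}
With (\ref{G}) for $S=\{j,k\}$ and the Cauchy-Binet formula this gives
\[
\sum_{m\ne l}\frac{\eta}{E_m^2+\eta^2}\,\frac{\eta}{E_l^2+\eta^2}
=\sum_{j\ne k}\det\Im G(i\eta).
\]
Lemma 1 of Ref.~\cite{gv} states that for $\Im T>0$
\[
\iint\det\Im[\diag(e,e')-T]^{-1}de\,de'=
\frac{\pi^2\delta}{\sqrt{\delta^2+\delta\sigma_+/2+\sigma_-^2/16}},
\]
where $\delta=\det\Im T$ and $\sigma_\pm=|T_{12}|^2\pm|T_{21}|^2$. The Mecke
formula now yields, with $T=T(i\eta)$ and with $r_2\,d\epsilon$ regarded for
the moment as a measure,
\begin{equation}
\frac{2\eta}{\pi}\int\frac{r_2(\epsilon)\,d\epsilon}{\epsilon^2+4\eta^2}=
\av{\frac{\delta}{\sqrt{\delta^2+\delta\sigma_+/2+\sigma_-^2/16}}}.
\label{smooth}
\end{equation}
The right-hand side is at most 1 for all $\eta$. So the measure has no atom
at zero, and the levels are simple.

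\step{Change of variables}
Insert (\ref{w}) into the definition of $r_2$ and apply the Mecke formula.
One gets $\frac12\langle\iint de\,de'\sum_{m\ne l}gw\rangle$. Fix $X,v,v'$.
Only poles of $G$ have $w\ne0$. A given energy is a pole of $G$ only for a
null set of $(e,e')$, because $\int\Im G_{11}de=\int\Im G_{22}de'=\pi$. The
poles of $T$ may therefore be ignored.

What remains is an integral over the set of $(e,e',E,\tilde E)$,
$E\ne\tilde E$, at which
\[
K=\diag(e,e')-T(E),\qquad\tilde K=\diag(e,e')-T(\tilde E)
\]
both have rank one. Since $T'\ge1$, this set is an analytic surface with
local coordinates $e,e'$. The residues of $G$ are given by the null vectors
$\varphi,\tilde\varphi$ of $K,\tilde K$, normalized by
$\varphi^*T'\varphi=1$. The gradient of $E$ is
$(|\varphi_1|^2,|\varphi_2|^2)$, and similarly for $\tilde E$.

The matrices $\varphi\varphi^*$ and $\tilde\varphi\tilde\varphi^*$ are the
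adjugates of $K$ and $\tilde K$ multiplied by non-zero real numbers $\rho$
and $\tilde\rho$. Write $x=K_{11}$, $y=K_{22}$. Using
$\det K=\det\tilde K=0$ we find
\[
w=\det(\rho K+\tilde\rho\tilde K)=-\rho\tilde\rho\det(\tilde T-T),\qquad
J\equiv\frac{\partial(E,\tilde E)}{\partial(e,e')}
=\rho\tilde\rho\,(d_2x-d_1y).
\]
At given $E,\tilde E$ the equations $\det K=\det\tilde K=0$ read
\begin{equation}
xy=p,\qquad d_2x+d_1y=d_1d_2+p-\tilde p .
\label{hyp}
\end{equation}
They imply $(d_2x-d_1y)^2=\Delta$. For almost all $E,\tilde E$ one has
$d_1d_2\ne0$. There are then two real solutions with $J\ne0$ if $\Delta>0$,
and none otherwise. At both of them
$w/|J|=|\det(\tilde T-T)|/\sqrt\Delta$. The two solutions cancel the factor
$1/2$, so the part of the surface where $J\ne0$ gives (\ref{r2}).

\step{The set $J=0$ does not contribute}
Otherwise, by analyticity, $J$ vanishes on an open set where $w\ne0$. All
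components of $\varphi,\tilde\varphi$ are non-zero there: for example,
$\varphi_1=0$ and $J=0$ imply $\tilde\varphi_1=0$ and $w=0$. Thus $p\ne0$,
and locally $\tilde E=\chi(E)$ with $\chi'>0$. Eqs.~(\ref{hyp}) then hold on
a whole arc of a non-degenerate hyperbola. This forces $d_1=d_2=0$ and
$p=\tilde p$ for all $E$ in an interval.

Put $b=v^*Bv$. The condition $d_1=0$ means $E+b(E)=\chi(E)+b(\chi(E))$. It
has countably many branches $\chi$, and they do not depend on $v'$. For a
fixed branch and an interval with rational ends, $p=\tilde p$ is a family of
polynomial equations for $v'$. If they hold with positive probability, then
by (ii) they hold on the whole support of $v'$, and in particular at $v'=v$.
So $b(E)=\pm b(\chi(E))$. The upper sign gives $\chi(E)=E$, which is
excluded. The lower sign is impossible because $b$ and $\chi$ are strictly
increasing. This completes the proof of (\ref{r2}).

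\medskip
For one center and periodic conditions Eq.~(\ref{r2}) reduces to
\[
r_2(\epsilon)=
\av{\Re\sqrt{1-\frac{4}{(2+\epsilon X(0))(2-\epsilon X(\epsilon))}}\,}.
\]
As a check, keep in $X$ only a single pole at $\epsilon y$. The result is
$\epsilon\int_{-1/2}^{3/2}\sqrt{3/[(1+2y)(3-2y)]}\,dy
=\pi\sqrt3\,\epsilon/2$, in agreement with (\ref{old}).

The behavior at large distances follows from (\ref{smooth}). When
$\eta\to\infty$, $X(i\eta)\to A+i\pi$ in mean square, and
$\delta/\eta^2\to1$ in probability. The averaged quantity differs from 1 by
at most $\sigma_+/4\eta^2$, and this bound is asymptotically exact. For
$\eta\ge1$, Eq.~(\ref{L}) with $R=\max(L,\eta)$ gives
$\Im X(i\eta)\ge1/2L$, so $\sigma_+\le CL^2$. By dominated convergence
\begin{equation}
\frac{2\eta}{\pi}\int\frac{r_2(\epsilon)\,d\epsilon}{\epsilon^2+4\eta^2}
=1-\frac{\Tr(A^2+\pi^2)^{-1}}{2\eta^2}+o(\eta^{-2}).
\label{far}
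\end{equation}
For $M=1$ this is the smoothed form of the tail
$2/[\epsilon^2(\pi^2+\lambda_r^{-2})]$ found in \cite{bog}.

\section{Level repulsion}

In this section we consider the billiards (\ref{examples}) with any $A$. Let
$P_n(\epsilon)$, $n\ge2$, be the probability that $(-\epsilon,\epsilon)$
contains at least $n$ levels, and put $q=\beta n(n-1)/2$. For a Poisson
sequence $P_n$ is of order $\epsilon^n$, and for random matrices it is of
order $\epsilon^{n+q}$. We shall prove that when $\epsilon\to0$
\begin{equation}
\boxed{\;P_n(\epsilon)=\epsilon^{\,n+\min(M,q)+o(1)}.\;}
\label{rep}
\end{equation}
In the Dirichlet case this holds for all $M$ and $n$. In the periodic case
it holds if $M\ge2q$ or $n\ge2M$. In both cases there are no logarithmic
corrections when $M>\beta q$:
\begin{equation}
c\,\epsilon^{n+q}\le P_n(\epsilon)\le C\epsilon^{n+q}.
\label{sharp}
\end{equation}
As for Wigner matrices \cite{esy}, the upper bound combines a Schur
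complement with small-ball estimates.

\step{Reduction to $n$ unperturbed levels}
Suppose that $E_1,\ldots,E_n$ lie in $(-\epsilon,\epsilon)$, $\epsilon\le1$.
The normalization of $\Psi_m$ and (\ref{L}) give $|u_m|^2\le4L$. Hence
$\sum_{|e_j|>R}|\Psi_m(j)|^2\le CL/R$ for $R\ge L$. Take for $R$ a large
multiple of $L$. The $n$ vectors, restricted to the at most $4R$ indices
with $|e_j|\le R$, then have Gram matrix $\ge1/2$.

By the Cauchy-Binet formula there is a set $S$ of $n$ indices with
$|\det(\Psi_m(j))_{j\in S}|^2\ge cL^{-n}$. The singular values of this
matrix do not exceed 1, so the square of the smallest one obeys the same
bound. Eq.~(\ref{G}) gives $\Im G(i\epsilon)\ge cL^{-n}/\epsilon$, and thus
\[
\|\diag(e_j)-T(i\epsilon)\|\le C\epsilon L^n .
\]
Sum over $S$ by the Mecke formula and integrate over the $e_j$, $j\in S$.
With $h=C\epsilon L_n^n$ and $B=B(i\epsilon)$,
\begin{equation}
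P_n(\epsilon)\le\av{(2h)^n\,\Omega},\qquad
\Omega=\Pr\big(|v_i^*Bv_j|\le h\ \mbox{for all}\ i<j\le n\ \big|\ X\big).
\label{pivot}
\end{equation}
Here $v_1,\ldots,v_n$ are independent of $X$.

\step{Size of $X$}
Let $y_1\le y_2\le\ldots$ be the numbers $\min(1,|e_j|)$ in increasing
order. Removing the $l-1$ poles nearest to zero changes $X(i\epsilon)$ by a
matrix of rank at most $l-1$ and leaves a matrix of norm at most $CL/y_l$.
So the $l$-th singular value of $X(i\epsilon)$ is at most $CL/y_l$. For
$0<\alpha<1$ it follows that
\begin{equation}
\|B\|^{-\alpha M}\le|\det B|^{-\alpha}\le CY,\qquad
Y=L^M\prod_{l\ge1}y_l^{-\alpha}.
\label{Y}
\end{equation}
Campbell's formula gives
$\langle\prod_ly_l^{-\alpha}\rangle=e^{2\alpha/(1-\alpha)}$ for every
$\alpha<1$. By H\"older's inequality, $\av{YL_n^k}$ is finite for all $k$.

\step{Estimate of $\Omega$}
Esseen's inequality \cite{esseen} states that a random vector in
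$\mathbb R^q$ with characteristic function $\Phi$ falls in any ball of
radius $O(h)$ with probability at most
$Ch^q\int_{|\xi|\le1/h}|\Phi(\xi)|d\xi$. One component of $v$ has
characteristic function $J_0^2(\xi)$ in the Dirichlet case, because
$2\sin\phi\sin\phi'=\cos(\phi-\phi')-\cos(\phi+\phi')$, and $J_0(|\xi|)$ in
the periodic case. Both are bounded by $C(1+|\xi|)^{-1/\beta}$. Moreover,
for every $\alpha<1$ and all $t>0$,
\begin{equation}
\sup_z\Pr(|v_a-z|\le t)\le Ct^\alpha .
\label{ball}
\end{equation}
This is evident on the circle and follows from Esseen's inequality in the
Dirichlet case.

Let $\Gamma$ be a fixed invertible matrix and $v_0$ a fixed vector. Write
$\Gamma$ as a unitary matrix times a triangular one and apply (\ref{ball})
to the components in turn. This gives
$\Pr(|\Gamma v+v_0|\le\sqrt M)\le C|\det\Gamma|^{-\alpha}$. After a
rescaling of the rows, the vector $\omega=\Gamma v+v_0$ satisfies
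\[
\Pr(|\omega_a|\le t_a\ \mbox{for all}\ a)\le
C(t_1\cdots t_M)^\alpha|\det\Gamma|^{-\alpha}.
\]
Summing over $t_a=1,2,4,\ldots$ we obtain, for $\alpha<1/\beta$,
\begin{equation}
\Big\langle\prod_a(1+|\omega_a|)^{-1/\beta}\Big\rangle
\le C|\det\Gamma|^{-\alpha}.
\label{dyadic}
\end{equation}

In the periodic case put $H=B$. In the Dirichlet case put
$H=\Re B+t\Im B$, where $t\in[0,1]$ is chosen so that
$|\det H|\ge c|\det B|$. This is possible because $\det H$ is a polynomial
in $t$ of degree at most $M$ which equals $\det B$ at $t=i$. In both cases
the numbers $v_i^*Hv_j$, $i<j$, form a vector in $\mathbb R^q$, and it is
$O(h)$ on the event in (\ref{pivot}).

Consider its characteristic function, and let $\xi_{ij}$ be the entry of
$\xi$ of largest modulus. The part of the phase which involves $v_j$ is
$\Re(\omega^*v_j)$, where $\omega=\xi_{ij}H^*v_i+v_0$ and $v_0$ depends on
neither $v_i$ nor $v_j$. Average over $v_j$, and then over $v_i$ using
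(\ref{dyadic}) and (\ref{Y}). The result is
$|\Phi(\xi)|\le CY|\xi|^{-\alpha M}$. Esseen's inequality gives
$\Omega\le CYh^{\min(q,\alpha M)}$, and therefore
\begin{equation}
P_n(\epsilon)\le C\epsilon^{\,n+\min(q,\alpha M)}
\qquad(\alpha<1/\beta,\ \alpha M\ne q).
\label{up1}
\end{equation}

If $n\ge2M$ there is a second bound. Let $B_{ab}$ be the largest entry of
$B$. Applying (\ref{ball}) first to $v_b'$ and then, with a larger exponent,
to $v_a$, one gets $\Pr(|v^*Bv'|\le h\,|\,X)\le C(h/\|B\|)^\alpha$ for any
$\alpha<1$. The $n$ vectors contain $M$ disjoint pairs, which are
independent. So $\Omega\le CYh^{\alpha M}$ and
\begin{equation}
P_n(\epsilon)\le C\epsilon^{\,n+\alpha M}\qquad(\alpha<1,\ n\ge2M).
\label{up2}
\end{equation}

\step{Lower bounds}
By (\ref{count}), an interval with $n+M$ unperturbed levels contains at
least $n$ new ones. Hence $P_n\ge c\epsilon^{n+M}$. We show that also
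$P_n\ge c\epsilon^{n+q}$, always in the Dirichlet case and for $M\ge2n-1$ in
the periodic case.

Condition on exactly $n$ unperturbed levels in $[-1,1]$ and take them as
$S$. For any small fixed $\lambda_0$ there is a positive probability that
\[
B_0(0)=-\lambda(1+\Xi),\qquad0<\lambda\le\lambda_0,\quad
\|\Xi\|\le\lambda_0 .
\]
This follows from the law of large numbers after conditioning on many
unperturbed levels in $[1,2]$. The probability that $B_0$ has a pole in
$[-\epsilon,\epsilon]$ tends to zero, and we exclude this case.

If all entries of $\diag(e_j)-T(0)$ are smaller in modulus than
$\epsilon/n$, then, since $T'\ge1$, the matrix $\diag(e_j)-T(E)$ is positive
at $-\epsilon$ and negative at $\epsilon$. By (\ref{G}) there are $n$ levels
in between. As $|T_{jj}(0)|\le1/2$, the conditions on the diagonal have
probability $c\epsilon^n$. It remains to check that the conditions
$|v_i^*(1+\Xi)v_j|<\epsilon/n$, $i<j$, have probability at least
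$c\epsilon^q$.

In the Dirichlet case the density of $v$ is bounded below near the origin.
Given the previous vectors, $v_j$ must lie in $j-1$ slabs of width at least
$c\epsilon$ centered at the origin. This has probability at least
$c\epsilon^{j-1}$, and the product over $j$ is $c\epsilon^q$.

In the periodic case take the orthogonal vectors with components
$(v_j)_a=e^{2\pi iaj/M}$. A variation of the phases of $v_j$ changes the
products $v_k^*v_j$, $k<j$, by $i$ times its Fourier coefficients at the
frequencies $1,\ldots,j-1<M/2$. These coefficients take arbitrary complex
values. The Jacobi matrix of all the products is block triangular and
therefore has full rank $q$. The implicit function theorem gives the bound,
uniformly for small $\Xi$.

Since $M\ge2q$ implies $M\ge2n-1$ in the periodic case, these lower bounds
together with (\ref{up1}) and (\ref{up2}) prove (\ref{rep}) and
(\ref{sharp}).

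\medskip
For $N=N(-\epsilon,\epsilon)$ one has
$\av{N(N-1)}=2\int_0^{2\epsilon}(2\epsilon-x)r_2(x)dx$. As $N\le N_0+M$,
this quantity lies between $2P_2$ and $CP_2+O(\epsilon^5)$. Consequently
\begin{equation}
c\,\epsilon^\beta\le\frac1\epsilon\int_0^\epsilon r_2(x)\,dx\le
C\epsilon^\beta
\label{r2small}
\end{equation}
for $M\ge2$ in the Dirichlet case and for $M\ge5$ in the periodic case. For
four centers and periodic conditions the mean value is $\epsilon^{2+o(1)}$.
Neither of the laws (\ref{old}) survives the addition of further centers.
The factor $\ln^4\epsilon$ disappears with the second center, and in the
periodic billiard the repulsion becomes quadratic.

\section{Large spacings}

We return to a general distribution of $v$. Let $F_n(s)$ be the probability
that an interval of length $s$ contains at most $n$ levels. For $n\ge M$,
Eq.~(\ref{count}) gives at once $F_n(s)=e^{-s+o(s)}$. For $n<M$ introduce,
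for matrices $P,Q\ge0$ and $0\le\delta\le1/4$,
\begin{equation}
\Lambda_\delta(P,Q)=\Tr(P-Q)A+\int\limits_{x\notin[0,1]}
\av{\exp\Big(\frac{v^*Pv}{x-\delta}-\frac{v^*Qv}{x-1+\delta}\Big)-1}dx ,
\label{Lambda}
\end{equation}
and write $\Lambda=\Lambda_0$. The exponent is bounded above, so this
function is finite and jointly continuous in $\delta,P,Q$. For two subspaces
$U_+,U_-$ let $I(U_+,U_-)$ be the supremum of $-\Lambda(P,Q)$ over $P,Q\ge0$
with ranges in $U_+$ and $U_-$ respectively. Matrices and subspaces are real
if $v$ is real. We shall prove that when $s\to\infty$
\begin{equation}
\boxed{\;F_n(s)=e^{-\kappa_ns+o(s)},\qquad
\kappa_n=1+\inf_{\dim U_++\dim U_-=M-n}I(U_+,U_-),\;}
\label{kappa}
\end{equation}
and that $1<\kappa_n\le M+1$.

The function $F_0(s)$ is the integral over $t>s$ of the probability that a
nearest-neighbor spacing exceeds $t$. This probability is monotone, so by
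(\ref{kappa}) it equals $e^{-\kappa_0t+o(t)}$. Thus $\kappa_0$ is the decay
rate of the spacing distribution.

The proof uses Cram\'er's method of exponential tilting \cite{dz}. Put
$x_j=e_j/s$ and
\[
Z(t)=A+\frac1s\sum_{x_j\notin[0,1]}\frac{v_jv_j^*}{x_j-t},
\qquad0\le t\le1.
\]
This matrix increases with $t$ and is independent of the unperturbed levels
in $(0,s)$. By Campbell's formula
\begin{equation}
\av{e^{s\Tr[PZ(\delta)-QZ(1-\delta)]}}=e^{s\Lambda_\delta(P,Q)}.
\label{laplace}
\end{equation}
The cut-off can be removed because the same formula for $2P,2Q$ gives
uniform integrability. For $\delta>0$, Eq.~(\ref{laplace}) holds for all
Hermitian $P,Q$.

\step{Upper bound}
Fix a finite $I_0$ smaller than the infimum in (\ref{kappa}). Each pair of
subspaces carries $P,Q$ with $-\Lambda(P,Q)>I_0$. After a rotation of $P$
and $Q$, the inequality persists for nearby pairs and small $\delta$. The
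set of pairs is compact. Hence for every small $\delta>0$ there is a bounded
family ${\cal K}$ of $(P,Q)$ with $\Lambda_\delta\le-I_0$ which has a member
carried by each pair.

Suppose that $N(0,s)\le n$, so that $N_0(0,s)\le2M$. Choose $t\in(0,\delta)$
and $t'\in(1-\delta,1)$ at distance at least $\delta/5M$ from the $x_j$ in
$(0,1)$, such that $st$ and $st'$ are not levels. At these points $X$ and
$Z$ differ by $O(1/s)$. Eq.~(\ref{count}) gives
\[
n_+(X(st))+n_-(X(st'))\ge M-n .
\]
So there is an admissible pair with $X(st)>0$ on $U_+$ and $X(st')<0$ on
$U_-$. By monotonicity of $Z$, some member of ${\cal K}$ satisfies
$\Tr[PZ(\delta)-QZ(1-\delta)]\ge-C/s$.

Apply (\ref{laplace}) to a basis of Hermitian matrices taken with both
signs. It shows that $\|Z(\delta)\|$ and $\|Z(1-\delta)\|$ stay below a
large constant except with probability $Ce^{-I_0s}$. For any $\zeta>0$ we
can then replace ${\cal K}$ by a finite subset, and $-C/s$ by $-\zeta$. By
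(\ref{laplace}) and Markov's inequality the resulting event has probability
at most $Ce^{-(I_0-\zeta)s}$. It is independent of the event
$N_0(0,s)\le2M$, which has probability $e^{-s+o(s)}$. This proves the upper
bound.

\step{Lower bound}
Fix a pair with $I=I(U_+,U_-)<\infty$. The admissible $\Theta=(P,Q)$ form a
self-dual cone in the space of pairs of Hermitian forms on $U_+$ and $U_-$.
Put
\[
W=\big(Z(0)|_{U_+},\,-Z(1)|_{U_-}\big).
\]
It suffices to consider integer $s$. Then $W$ is the mean of $s$ independent
identically distributed terms with cumulant generating function $\Lambda$.

Let $\Theta$ maximize $-\Lambda(\Theta)-\zeta|\Theta|^2/2$ on the cone. The
maximum is non-negative, so $\zeta|\Theta|\le\sqrt{2\zeta I}$. Tilt the law
of $W$ by the factor $e^{s(\Theta\cdot W-\Lambda(\Theta))}$. By monotone
convergence, the derivative of $\Lambda$ in a direction $\Theta'$ of the
cone is the tilted mean of $\Theta'\cdot W$, a priori in $[-\infty,\infty)$.
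By maximality it is at least $-\zeta\Theta'\cdot\Theta$. The tilted mean
$\bar W$ therefore exists and satisfies $\bar W\ge-\zeta\Theta$. Maximality
along the ray through $\Theta$ gives
$\Theta\cdot\bar W=-\zeta|\Theta|^2\le0$.

The law of large numbers for the tilted measure now implies
\[
\Pr(|W-\bar W|<\zeta)\ge(1-o(1))\,
e^{s(\Lambda(\Theta)-\Theta\cdot\bar W-\zeta|\Theta|)}
\ge(1-o(1))\,e^{-s(I+\sqrt{2\zeta I})}.
\]
Letting $\zeta\to0$ we conclude that for every $\tau>0$
\begin{equation}
\Pr\big(Z(0)\ge-\tau\ \mbox{on}\ U_+,\ \ Z(1)\le\tau\ \mbox{on}\ U_-\big)
\ge e^{-Is-o(s)}.
\label{tilt}
\end{equation}

To obtain strict inequalities we shorten the interval. For any $R>1$, both
$Z(\delta)-Z(0)$ and $Z(1)-Z(1-\delta)$ are at least
$\delta R^{-2}s^{-1}\sum_{1<x_j<R}v_jv_j^*$. Take small balls around $M$
linearly independent points of the support of $v$. If $R$ is large, each
ball contains at least $s$ of these $v_j$, except with probability
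$Me^{-(I+1)s}$. Outside this exceptional event both differences are at least
$c\delta R^{-2}$.

Choose $\tau<c\delta R^{-2}$ in (\ref{tilt}), and require also
$N_0(0,s)=0$, which costs a factor $e^{-s}$. Then $X(\delta s)>0$ on $U_+$
and $X(s-\delta s)<0$ on $U_-$, and (\ref{count}) gives
$N(\delta s,s-\delta s)\le n$. Thus
$F_n((1-2\delta)s)\ge e^{-(1+I)s-o(s)}$. As $\delta$ is arbitrary,
(\ref{kappa}) follows.

\step{Bounds on $\kappa_n$}
When $s\to\infty$, $Z(t)\to A+\ln[t/(1-t)]$ in probability for $0<t<1$. The
determinant of the limit has at most $M$ zeros in $(0,1)$. If $N_0(0,s)=0$,
then by (\ref{count}) a fixed subinterval of any relative length below
$1/(M+1)$ is free of levels with probability tending to 1. Hence
$\kappa_n\le M+1$.

Next, consider $f(p)=\int_{x\notin[0,1]}(e^{p/x}-1)dx$, which also appears
in Ref.~\cite{bgirs}. The substitution $x\to1/x$ gives $f'(p)=\Ei(p)$. So
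$f$ is convex and
\begin{equation}
f(p)=p\Ei(p)-e^p+1=p(\gamma-1+\ln p)+\sum_{m\ge2}\frac{p^m}{(m-1)\,m!},
\label{f}
\end{equation}
where $\gamma$ is Euler's constant. The two terms in the exponent of
(\ref{Lambda}) have opposite signs, and $e^{x+y}-1\le(e^x-1)+(e^y-1)$ when
$xy\le0$. Therefore
\begin{equation}
\Lambda(P,Q)\le\Tr(P-Q)A+\av{f(v^*Pv)}+\av{f(v^*Qv)},
\label{split}
\end{equation}
with equality if $P=0$ or $Q=0$. For $n<M$ one of the subspaces contains a
unit vector $u$. Taking $puu^*$ on that subspace and zero on the other gives
$I\ge p\ln(1/p)-Cp>0$ for small $p$, uniformly in $u$. Thus $\kappa_n>1$.

\section{Billiards with identical centers}

Identical centers without direct coupling between them correspond to a
scalar matrix $A=a$. Define $\mu(a)>1$ through the logarithmic integral,
\[
\li\mu(a)=-|a| .
\]
Its largest value is the Ramanujan-Soldner constant $\mu(0)=1.4513\ldots$.
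We shall prove that
\begin{equation}
\boxed{\begin{array}{ll}
\kappa_0\le\mu(a)&\mbox{for all $M$ and all distributions of $v$,}\\[2pt]
\kappa_0=\mu(a)&\mbox{for all $M$ in the periodic case,}\\[2pt]
\kappa_0\to\mu(a)&\mbox{when $M\to\infty$ in the Dirichlet case.}
\end{array}}
\label{soldner}
\end{equation}
For $M=1$ the second line is the rate found in Ref.~\cite{bgirs}.

\step{General bound}
By (\ref{f}), the maximum of $-|a|p-f(p)$ equals $\mu(a)-1$ and is attained
at $p_0=\ln\mu(a)<1/2$. For $a\ge0$ take for $U_+$ the whole space and
$U_-=0$. Jensen's inequality gives
$-\Lambda(P,0)\le-a\Tr P-f(\Tr P)\le\mu(a)-1$. For $a<0$ exchange the
subspaces.

\step{Periodic case}
For a subspace of dimension $k\ge1$ with orthogonal projector $\Pi$, put
$w=v^*\Pi v/k$, so that $\av w=1$. If one of $U_\pm$ is the whole space,
then $w=1$, and the trial matrix $p_0\Pi/k$ gives $I\ge\mu(a)-1$.

Now let both dimensions $k_\pm$ be positive, $k_++k_-=M$. For a unit vector
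$u$ the multinomial expansion gives $\av{|u^*v|^{2m}}\le m!$. By convexity
$\av{w^m}\le m!$. Also
\[
\av{w^2}=1+\frac1{k^2}\Big(k-\sum_b\Pi_{bb}^2\Big)\le1+\frac1k-\frac1M ,
\]
and consequently
\[
\av{w_+^2}\av{w_-^2}\le
\Big(1+\frac{k_-}{k_+M}\Big)\Big(1+\frac{k_+}{k_-M}\Big)
\le2+\frac1{M^2}\le\frac94 .
\]
Jensen's inequality gives $\av{w\ln w}\le\ln\av{w^2}$, so by (\ref{f})
\[
\av{f(pw)}\le p\Big(\gamma-1+\ln\frac{p\av{w^2}}{1-p}\Big),\qquad0<p<1.
\]
Take $P=\Pi_+/4k_+$ and $Q=\Pi_-/4k_-$ in (\ref{split}). The terms with $a$
cancel, and
\[
I\ge\frac{1+\ln2-\gamma}{2}=0.557\ldots>\mu(0)-1 .
\]
Such pairs never give the infimum, which proves the second line of
(\ref{soldner}).

\step{Dirichlet case}
One of the subspaces has dimension $k\ge M/2$. Take $p_0\Pi/k$ on it and
zero on the other, so that $I\ge-|a|p_0-\av{f(p_0w)}$. The components of $v$
have fourth moment $9/4<3$, whence $\av{(w-1)^2}\le2/k$. Each $u^*v$ is a
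linear combination of independent cosines, whose even moments do not exceed
those of Gaussian variables with the same variance. Hence
$\av{w^m}\le(2m-1)!!$. As $p_0<1/2$, the averaged series (\ref{f}) converges
uniformly, and $\av{f(p_0w)}\to f(p_0)$ uniformly in the subspace when
$M\to\infty$. With the general bound this proves the third line.

\section{Conclusion}

The exact 2-point function, the level repulsion and the exponential tail,
previously known for one diffractive center, have been obtained for an
arbitrary number of centers. For both rectangular billiards the statistics
is of intermediate type for every finite $M$.

Small and large distances react to additional centers very differently. At
small distances random matrix behavior sets in step by step. In the
Dirichlet billiard a cluster of $n$ levels has the GOE exponent exactly when
$n(n-1)/2\le M$. At large distances identical centers change very little.
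However many there are, the spacing distribution ultimately decays no faster
than $e^{-1.452s}$, which is slower even than the semi-Poisson tail
$e^{-2s}$. This is compatible with the numerically observed drift towards
random matrix statistics, because the limit $s\to\infty$ is taken here at
fixed $M$.

All statements concern the statistical model (i)-(ii) at fixed renormalized
coupling, as in Refs.~\cite{bog,bgs,bgirs}. The validity of this model for
an individual billiard is not proved. For periodic conditions
Eq.~(\ref{rep}) remains open when $n/2<M<2n(n-1)$. For three centers, for
example, the bounds of Section 4 only place the exponent of pair repulsion
between $3/2$ and 2.

\end{document}
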